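# A direct proof of the Feynman–Kac formula for Bernstein functions of magnetic Schrödinger operators with spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima, Ichinose and Lőrinczi found a path integral for the semigroup of $\Psi(\frac12(-i\nabla-a)^2+M)+V$. Here $\Psi$ is a Bernstein function, $M$ is a spin interaction, $a\in L^2_{\rm loc}$ and $\operatorname{div}a\in L^1_{\rm loc}$. We give a short proof that does not assume the Feynman–Kac–Itô formula and does not regularize any coefficient. The magnetic Laplacian has a core of bounded functions to which Itô's formula applies, and one martingale then handles both the vector potential and the spin. The proof removes a logarithmic hypothesis on $M$ and identifies the order in which the integrals must be taken. We also derive the extensions to unbounded $M$ and $V$.

## 1. The theorem

**Operators.** Fix $d,p\ge1$. Let $\mathcal H=L^2(\mathbb R^d\times\mathbb Z_p,dy)$, where $\mathbb Z_p=\mathbb Z/p\mathbb Z$ and $dy$ is Lebesgue measure times counting measure. Inner products are antilinear in the first entry. All functions are taken to be Borel. Throughout we assume

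$$a\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d),\qquad \operatorname{div}a\in L^1_{\rm loc}(\mathbb R^d).$$

Put $D=\nabla-ia$. Let $h$ be the self-adjoint operator of the closed form $\frac12\|Du\|^2$ on $\{u\in L^2:Du\in L^2\}$. It acts on each spin component separately. The spin interaction is a Hermitian matrix-valued function $M$, written as

$$(Mu)(x,\alpha)=U(x,\alpha)u(x,\alpha)+\sum_{\beta=1}^{p-1}U_\beta(x,\alpha)u(x,\alpha+\beta).$$

Set $A=h+M$. The *spinless case* is $p=1$, $M=0$.

**Paths.** Let $B$ be Brownian motion in $\mathbb R^d$ and let $N^1,\dots,N^{p-1}$ be Poisson processes of rate one, all independent. Put

$$\theta_r=\theta_0+\sum_\beta\beta N^\beta_r\pmod p,\qquad Y_r=(B_r,\theta_r).$$

Write $E^y$ for expectation when $Y_0=y$. Let $\mathbf E=\int dy\,E^y$, and let $\mathbf P$ be the corresponding $\sigma$-finite measure. The *weight* of $A$ is $W_r=e^{-i\Phi_r}S_r$, where

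$$\Phi_r=\int_0^r a(B_s)\cdot dB_s+\frac12\int_0^r\operatorname{div}a(B_s)\,ds,$$

$$S_r=\exp\Big(\int_0^r\big(p-1-U(Y_s)\big)ds\Big)\prod_{\beta=1}^{p-1}\ \prod_{s\le r:\ N^\beta_s\ne N^\beta_{s-}}\big(-U_\beta(Y_{s-})\big).$$

The existence of $\Phi$ is checked in §3.2.

Let $\Psi$ be a Bernstein function with $\Psi(0)=\Psi(0+)=0$. Let $T$ be its subordinator, defined on a separate probability space with measure $\nu$. Thus $T$ is a nondecreasing Lévy process with $\mathbb E_\nu e^{-\lambda T_t}=e^{-t\Psi(\lambda)}$ for $\lambda\ge0$. For $t\ge0$, $f,g\in\mathcal H$ and $V:\mathbb R^d\to\mathbb R$, put

$$F_V=\overline{f(Y_0)}\;g(Y_{T_t})\;W_{T_t}\,\exp\Big(-\int_0^tV(B_{T_s})\,ds\Big).$$

**Theorem 1.** *Let $M$ and $V$ be bounded, and let $A\ge0$. For each path of $T$, the function $F_V$ is $\mathbf P$-integrable and*

$$|\mathbf E F_V|\le e^{t\|V\|_\infty}\|f\|\,\|g\|.\tag{1}$$

*Moreover,*

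$$\big(f,e^{-t(\Psi(A)+V)}g\big)=\mathbb E_\nu\,\mathbf E\,F_V.\tag{2}$$

This contains the two main results of [1], Theorem 3.8 (without spin) and Theorem 5.11 (with spin). Numbering refers to the arXiv version of June 2009. The condition $A\ge0$ is only a normalization. When $\inf\operatorname{spec}A<0$, the authors of [1] subtract this number from both $A$ and $U$, and we absorb that constant into $U$.

## 2. Earlier proofs and what is new

The Feynman–Kac–Itô formula for $e^{-th}$, with $a\in L^2_{\rm loc}$ and $\operatorname{div}a=0$, is in Simon's book [2, Theorem 15.5]. Broderix, Hundertmark and Leschke [3] note that its proof extends to $\operatorname{div}a\in L^1_{\rm loc}$. Matte [4] needs no condition on the divergence, using forward and backward Itô integrals, an idea also present in work of Hundertmark. These proofs treat regular $a$ first and then pass to the limit by a strong resolvent convergence theorem.

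The Poisson description of spin is due to De Angelis, Jona-Lasinio and Sirugue [5]. Carmona, Masters and Simon [6] treated relativistic operators without magnetic field or spin.

Formula (2) is due to Hiroshima, Ichinose and Lőrinczi [1]. Their proof has five stages:

1. Quote the Feynman–Kac–Itô formula for smooth $a$. Extend it by two approximations of $a$ and the convergence theorem of Leinfelder and Simader [7].
2. For spin, construct a semigroup with regular coefficients and compute its generator. Then approximate $a$, $U$ and $U_\beta$.
3. Derive a multi-time formula from the Markov properties of $Y$ and $T$.
4. Add continuous $V$ by the Trotter product formula.
5. Reach bounded $V$ by mollification.

Their sequel [8], on relativistic spin $\frac12$, builds on this scheme and allows zeros of the off-diagonal term through a further regularization. The spinless formula is also in the monograph [9, Theorem 4.208], from which the recent paper [10] quotes it.

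**What is new is the proof.** We apply Itô's formula directly to functions in the domain of the singular operator. This replaces stages 1–3 by one martingale computation, and a power series replaces stages 4 and 5. The proof of Theorem 1 needs no smooth case, no convergence theorem for operators, no diamagnetic inequality, no theorem that $C_c^\infty$ is a core, and no product formula. It uses only elementary Sobolev calculus, basic stochastic calculus, the spectral theorem and the Dyson series for a bounded perturbation.

There are two by-products. First, the integrability hypothesis on $\log\max_\alpha|U_\beta(\cdot,\alpha)|$ in [1, Theorem 5.11] is unnecessary for every $p$ and $\Psi$. Second, with spin, $F_V$ need not be integrable for the product measure, even under the hypotheses of [1], whereas the iterated integral (2) always converges (§4).

The ingredients have precedents. Lemma 2(i) is a Stampacchia-type truncation argument, and bounded elements of the domain were used in [7] to prove essential self-adjointness. Itô formulas with weak derivatives are well known (see, for example, [11]), and we prove the easy version we need. Lemma 4 is the usual uniqueness argument for martingale problems. Expansion in powers of $V$ goes back to Kac, and subordination to Bochner.

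## 3. Proof of Theorem 1

In this section $M$ and $V$ are bounded. The condition $A\ge0$ is used only in §3.4.

### 3.1. A core of bounded functions

Let $\mathcal C=\{u\in\operatorname{Dom}h:\ u\text{ and }hu\text{ are bounded}\}$.

**Lemma 2.** (i) *$\mathcal C$ is a core for $h$, and hence for $A$.*

(ii) *If $u\in\mathcal C$, then $\nabla u\in L^2_{\rm loc}$, $\Delta u\in L^1_{\rm loc}$, and*

$$-hu=\tfrac12\Delta u-ia\cdot\nabla u-\tfrac12\big(i\operatorname{div}a+|a|^2\big)u.\tag{3}$$

*Proof.* We work with one spin component.

(i) The space $(1+h)^{-1}(L^2\cap L^\infty)$ is a core. It therefore suffices to show that $u+hu=g$ and $|g|\le1$ imply $|u|\le1$.

Choose a smooth nondecreasing function $\eta$ that vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $v=\eta(|u|^2)u$. We have $\nabla u=Du+iau\in L^1_{\rm loc}$, and the map $z\mapsto\eta(|z|^2)z$ is smooth with bounded derivative, so the chain rule applies. Since $\operatorname{Re}(\bar u\nabla u)=\operatorname{Re}(\bar uDu)$, it gives

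$$Dv=\eta\,Du+2\eta'\,u\operatorname{Re}(\bar uDu)\in L^2,$$

with $\eta$ and $\eta'$ evaluated at $|u|^2$. Hence

$$\operatorname{Re}(\overline{Dv}\cdot Du)=\eta|Du|^2+2\eta'\,|\operatorname{Re}(\bar uDu)|^2\ge0,$$

and so

$$0\le\operatorname{Re}(v,hu)=\operatorname{Re}(v,g-u)\le\int\eta(|u|^2)\,|u|\,(1-|u|)\,dx.$$

The last integrand is negative where $|u|>1$ and zero elsewhere. Thus $|u|\le1$ a.e.

(ii) As $u$ is bounded, $\nabla u=Du+iau\in L^2_{\rm loc}$. The mollifications of $u$ converge to $u$ in $H^1_{\rm loc}$ and boundedly a.e., so the rule $\operatorname{div}(au)=u\operatorname{div}a+a\cdot\nabla u$ passes from them to $u$. Testing the form against $C_c^\infty$ gives

$$-2hu=\operatorname{div}Du-ia\cdot Du$$

in distributions. Expanding the right side yields (3). Every term of (3) other than $\frac12\Delta u$ is in $L^1_{\rm loc}$, so this term is too. ∎

### 3.2. One martingale

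Let $G\ge0$ depend only on $B-B_0$ and the $N^\beta$. Integrating over the starting point first gives

$$\mathbf E\big[G\,|\phi(Y_s)|\big]=E^0[G]\int|\phi|\,dy.\tag{4}$$

For a suitable constant $K\ge1$ we have $\sup_{s\le r}|S_s|\le G_r:=K^{\,r+\sum_\beta N^\beta_r}$. All moments of $G_r$ are finite, so (4) gives

$$\|S_s\,\phi(Y_s)\|_{L^2(\mathbf P)}\le C_r\|\phi\|\qquad(s\le r,\ \phi\in\mathcal H).\tag{5}$$

Fix a probability density $\rho$ on $\mathbb R^d\times\mathbb Z_p$ with $0<\rho\le1$. We do stochastic calculus under the probability measure $\mathbb P=\rho(Y_0)\mathbf P$, which has the same null sets as $\mathbf P$. Let $(\mathcal F_r)$ be the usual augmented filtration of $Y$.

By (4), $\int_0^r|\phi(B_s)|1_{\{|B_s|\le R\}}ds$ has expectation at most $pr\int_{|x|\le R}|\phi|\,dx$. Since Brownian paths are bounded on $[0,r]$, we obtain:

**(L)** *If $\phi\in L^1_{\rm loc}$, then $\int_0^r|\phi(B_s)|\,ds<\infty$ a.s. If $\phi_n\to0$ in $L^1_{\rm loc}$, then $\int_0^r|\phi_n(B_s)|\,ds\to0$ in probability.*

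Applied to $|a|^2$ and $\operatorname{div}a$, this shows that $\Phi$ is a well-defined continuous semimartingale. Note that $|W|=|S|$.

**Lemma 3.** *For $u\in\mathcal C$, the process $W_ru(Y_r)+\int_0^rW_s\,(Au)(Y_s)\,ds$ is a $\mathbb P$-martingale.*

*Proof.* Fix $\alpha\in\mathbb Z_p$ and put $v=u(\cdot,\alpha)$. For each $r$, almost surely,

$$v(B_r)=v(B_0)+\int_0^r\nabla v(B_s)\cdot dB_s+\frac12\int_0^r\Delta v(B_s)\,ds.\tag{6}$$

Indeed, Itô's formula gives (6) for the mollifications $v_n$ of $v$, and each term converges in probability. For the endpoint terms, use (4) and $v_n\to v$ in $L^2$. For the integrals, apply (L) to $|\nabla v_n-\nabla v|^2$ and $\Delta v_n-\Delta v$, which tend to $0$ in $L^1_{\rm loc}$ by Lemma 2(ii).

Itô's formula also gives

$$d\,e^{-i\Phi_r}=e^{-i\Phi_r}\Big(-ia(B_r)\cdot dB_r-\tfrac12\big(i\operatorname{div}a+|a|^2\big)(B_r)\,dr\Big).$$

By the product rule, (6) and (3), the process $e^{-i\Phi_r}u(B_r,\alpha)$ has a continuous version $\xi^\alpha$ with

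$$d\xi^\alpha_r=e^{-i\Phi_r}\big((Du)(B_r,\alpha)\cdot dB_r-(hu)(B_r,\alpha)\,dr\big).$$

By continuity, almost surely $|\xi_r^\alpha|\le\|u\|_\infty$ for all $r$.

Now $X_r=S_r\xi_r^{\theta_r}$ is a right-continuous version of $W_ru(Y_r)$. The $N^\beta$ have no common jumps. At a jump of $N^\beta$, the spin increases by $\beta$ and $S$ is multiplied by $-U_\beta(Y_{r-})$. Therefore

$$\begin{aligned}dX_r={}&S_{r-}\sum_\alpha1_{\{\theta_{r-}=\alpha\}}\,d\xi_r^\alpha+\big(p-1-U(Y_r)\big)X_r\,dr\\&-\sum_{\beta=1}^{p-1}S_{r-}\Big(U_\beta(Y_{r-})\,\xi_r^{\theta_{r-}+\beta}+\xi_r^{\theta_{r-}}\Big)dN_r^\beta .\end{aligned}$$

The integrands in the last sum are predictable and locally bounded, so replacing $dN^\beta_r$ by $dr$ changes the right side by a local martingale. By Fubini, we may replace $\xi_r^\alpha$ by $e^{-i\Phi_r}u(B_r,\alpha)$ inside $dr$-integrals. The terms $\pm(p-1)X_r\,dr$ cancel, and the remaining drift is

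$$-W_r\,(hu+Mu)(Y_r)\,dr.$$

So $X_r+\int_0^rW_s(Au)(Y_s)\,ds$ is a local martingale. On $[0,r]$ it is dominated by the integrable variable $(\|u\|_\infty+r\|Au\|_\infty)G_r$. Hence it is a martingale. ∎

### 3.3. From the martingale to the semigroup

**Lemma 4.** *Let $0\le s\le r$ and $g\in\mathcal H$, and let $Z\in L^2(\mathbf P)$ be $\mathcal F_s$-measurable. Then*

$$\mathbf E\big[Z\,W_r\,g(Y_r)\big]=\mathbf E\big[Z\,W_s\,(e^{-(r-s)A}g)(Y_s)\big].$$

*Proof.* By (5) and density, we may assume that $Z/\rho(Y_0)$ is bounded and that $g\in\operatorname{Dom}A$. Also by (5), the functionals

$$\ell_q(u)=\mathbf E[Z\,W_q\,u(Y_q)],\qquad s\le q\le r,$$

are uniformly bounded on $\mathcal H$. Lemma 3 gives

$$\ell_q(u)=\ell_s(u)-\int_s^q\ell_\tau(Au)\,d\tau$$

for $u\in\mathcal C$, and hence for all $u\in\operatorname{Dom}A$ by Lemma 2(i). In particular, $q\mapsto\ell_q(u)$ is continuous for $u\in\operatorname{Dom}A$, and by density for every $u\in\mathcal H$.

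Put $g_q=e^{-(r-q)A}g$. Then

$$\frac{\ell_{q+\varepsilon}(g_{q+\varepsilon})-\ell_q(g_q)}{\varepsilon}=\ell_{q+\varepsilon}\Big(\frac{g_{q+\varepsilon}-g_q}{\varepsilon}\Big)-\frac1\varepsilon\int_q^{q+\varepsilon}\ell_\tau(Ag_q)\,d\tau .$$

As $\varepsilon\to0$, the right side tends to $\ell_q(Ag_q)-\ell_q(Ag_q)=0$. So $\ell_r(g_r)=\ell_s(g_s)$, which is the claim. ∎

Let $0\le r_1\le\dots\le r_n\le r$. Apply Lemma 4 successively with $s=r_n,\dots,r_1,0$, absorbing one factor $V$ into $g$ between applications. This gives, with an absolutely convergent left side,

$$\mathbf E\Big[\overline{f(Y_0)}\,W_r\,g(Y_r)\prod_{j=1}^nV(B_{r_j})\Big]=\big(f,\,e^{-r_1A}Ve^{-(r_2-r_1)A}\cdots Ve^{-(r-r_n)A}g\big).\tag{7}$$

### 3.4. The subordinator and the potential

Fix a path of $T$, and let $\Sigma_n=\{0\le t_1\le\dots\le t_n\le t\}$. Expand the exponential in $F_V$ as a power series. The series is dominated by $e^{t\|V\|_\infty}|F_0|$, which is $\mathbf P$-integrable. So (7), with $r_j=T_{t_j}$ and $r=T_t$, gives

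$$\mathbf EF_V=\sum_{n\ge0}(-1)^n\int_{\Sigma_n}\big(f,\,e^{-T_{t_1}A}Ve^{-(T_{t_2}-T_{t_1})A}\cdots Ve^{-(T_t-T_{t_n})A}g\big)\,dt_1\cdots dt_n.$$

Since $A\ge0$, the $n$th term has modulus at most $\|f\|\|g\|(t\|V\|_\infty)^n/n!$. This proves (1) and allows us to average over $T$ term by term.

The increments of $T$ are independent, and the spectral theorem gives $\mathbb E_\nu e^{-(T_{s'}-T_s)A}=e^{-(s'-s)\Psi(A)}$ for $s\le s'$. Hence

$$\mathbb E_\nu\mathbf EF_V=\sum_{n\ge0}(-1)^n\int_{\Sigma_n}\big(f,\,e^{-t_1\Psi(A)}Ve^{-(t_2-t_1)\Psi(A)}\cdots Ve^{-(t-t_n)\Psi(A)}g\big)\,dt_1\cdots dt_n.$$

This is the Dyson series of $(f,e^{-t(\Psi(A)+V)}g)$. Theorem 1 is proved. ∎

## 4. The order of integration

In [1], the integral over $y$ is outermost and the expectations over $Y$ and $T$ are written as one. Since (1) holds for all $f$, the function

$$y\mapsto E^y\Big[g(Y_{T_t})\,W_{T_t}\,e^{-\int_0^tV(B_{T_s})ds}\Big]$$

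has norm at most $e^{t\|V\|_\infty}\|g\|$ in $\mathcal H$, for each path of $T$. By Fubini, the right side of (2) therefore equals $\int dy\;\mathbb E_\nu E^yF_V$. The two expectations merge into one whenever the joint expectation exists. Without spin, $|W|=1$, so $F_V$ is always $\mathbf P\otimes\nu$-integrable.

With spin, the joint expectation may fail to exist. Take $p=3$, $a=0$, $V=0$ and $U=U_1=U_2=1$. Then $M$ is the all-ones matrix, so $A\ge0$. The logarithmic hypothesis of [1] holds trivially, and $|W_r|=e^r$. For $f=g=e^{-|x|^2}$,

$$\mathbf E|F_0|=\text{const}\cdot e^{T_t}(1+T_t)^{-d/2}.$$

If $\Psi(\lambda)=\sqrt{2\lambda}$ and $t>0$, then $T_t$ has density $t(2\pi r^3)^{-1/2}e^{-t^2/(2r)}$. Thus $\mathbb E_\nu\mathbf E|F_0|=\infty$, and the same divergence occurs for each fixed starting point. In general, then, [1, Theorem 5.11] must be read as an iterated integral, as in (2).

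## 5. Unbounded potentials and spin interactions

We now derive the extensions in [1, Theorems 3.15 and 5.15(2)] by the standard method of truncation.

For a self-adjoint operator $L\ge0$ with form domain $Q(L)$ and a nonnegative function $R$, write $R\prec L$ if $R\le bL+C$ as forms on $Q(L)$, for some $0<b<1$ and some $C$. Put

$$w_0=\max_\alpha|U(\cdot,\alpha)|,\qquad w_\beta=\max_\alpha|U_\beta(\cdot,\alpha)|,\qquad w=w_0+\dots+w_{p-1}.$$

Then $-w\le M\le w$. Let $A^0$ be obtained from $A$ by replacing $a$ with $0$ and $U_\beta$ with $-|U_\beta|$. Its weight is $|W|$.

**Theorem 5.** *Let $w\prec-\frac12\Delta$. Then $A$ and $A^0$ exist as form sums. Suppose that $A\ge0$, and choose $c\ge0$ with $A^0+c\ge0$. Let $V_+\in L^1_{\rm loc}$ and $V_-\prec\Psi(A^0+c)$. Then $\Psi(A)+V$ exists as a form sum, and:*

(a) *If $V$ is bounded below, (2) holds as an iterated integral.*

(b) *Formula (2) holds whenever $F_V$ is $\mathbf P\otimes\nu$-integrable.*

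(c) *If $A^0\ge0$, and in particular in the spinless case, $F_V$ is $\mathbf P\otimes\nu$-integrable for all $f,g,t$.*

Concavity and monotonicity give $0\le\Psi(\lambda+c)-\Psi(\lambda)\le\Psi(c)$. So the hypothesis on $V_-$ does not depend on the choice of $c$.

We use the monotone convergence theorems for forms [12, §VIII.3], [13] in the following special case.

**(MC)** *Let $L\ge0$ be self-adjoint. Let $P_n$ and $R_m$ be bounded and nonnegative, with $P_n$ matrix-valued and $R_m$ scalar, and let $P_n\uparrow P$ and $R_m\uparrow R$ pointwise. Suppose that $Q(L)\cap Q(P)$ is dense and $R\prec L$. Then, strongly and with uniformly bounded norms,*

$$e^{-t(L+P_n-R_m)}\xrightarrow[n\to\infty]{}e^{-t(L+P-R_m)}\xrightarrow[m\to\infty]{}e^{-t(L+P-R)}.$$

*Proof of Theorem 5.*

**Step 1: the potential.** Assume for now that $A$ and $A^0$ exist as form sums, and that both satisfy (7), with absolute convergence, for bounded potentials. For bounded $M$ this was proved in §3.3.

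Section 3.4 used only (7) and nonnegativity. So (1) and (2) hold, with bounded potentials, for $A$, $A+c$ and $A^0+c$. The last two operators have weights $e^{-cr}W_r$ and $e^{-cr}|W_r|$. For bounded real $V'$ we therefore get

$$\big|\big(f,e^{-t(\Psi(A+c)+V')}g\big)\big|\le\big(|f|,e^{-t(\Psi(A^0+c)+V')}|g|\big).$$

Let $V_-\le b\Psi(A^0+c)+C$, and take $V'=-\min(V_-,m)/b$. The right side is then at most $e^{tC/b}\|f\|\|g\|$, which means that $\min(V_-,m)\le b\Psi(A+c)+C$. Letting $m\to\infty$ gives $V_-\prec\Psi(A)$.

Since $\Psi$ grows at most linearly, $C_c^\infty\subset Q(A)\subset Q(\Psi(A))$. Hence the form sum $\Psi(A)+V$ is densely defined, closed and bounded below, and $V_-\in L^1_{\rm loc}$. The argument for (L) shows that $\int_0^t|V(B_{T_s})|\,ds<\infty$ almost everywhere, so $F_V$ is well defined.

(a) Let $V\ge-m$ with $m\ge0$, and put $V_n=\min(V,n)$. We have $F_{V_n}=e^{-tn}F_{V_n-n}$ and $\|V_n-n\|_\infty\le n+m$. So (1) gives

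$$|\mathbf EF_{V_n}|\le e^{tm}\|f\|\|g\|.$$

Also $|F_{V_n}|\le e^{tm}|F_0|$. Now let $n\to\infty$ in (2). Use (MC) on the left, and dominated convergence in each of the two integrals on the right.

(b) Put $V^m=\max(V,-m)$. Then $|F_{V^m}|\le|F_V|$ and $F_{V^m}\to F_V$. Apply (a) to $V^m$, and use (MC) and dominated convergence.

(c) Take $c=0$. Part (a), applied to $A^0$, gives

$$\mathbb E_\nu\mathbf E|F_{V^m}|=\big(|f|,e^{-t(\Psi(A^0)+V^m)}|g|\big)\le e^{tC}\|f\|\|g\|.$$

Let $m\to\infty$ and use monotone convergence.

**Step 2: the spin interaction.** It remains to verify the assumption of Step 1 for unbounded $M$. We treat $A$; the operator $A^0$ is a special case with the same $w$.

Apply Step 1 in the spinless case, with $\Psi(\lambda)=\lambda$ and potential $-w$. It gives $w\prec h$, so $A$ exists as a form sum with $Q(A)=Q(h)$. It also gives $w\in L^1_{\rm loc}$ and, by (c),

$$\mathbf E\Big[f^*(B_0)\,g^*(B_r)\,e^{\int_0^rw(B_s)ds}\Big]<\infty,\tag{8}$$

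where $f^*=\max_\alpha|f(\cdot,\alpha)|$ and $g^*=\max_\alpha|g(\cdot,\alpha)|$.

For $n\ge m$ put

$$M_{n,m}=(M+w)1_{\{w\le n\}}-w1_{\{w\le m\}}.$$

This function is bounded, so (7) holds for $h+M_{n,m}$. Let $n\to\infty$ and then $m\to\infty$. By (MC), with $L=h$, $P=M+w$ and $R=w$, the right side of (7) converges to the one for $A$.

On the left side, the weights converge to $W_r$ almost everywhere, since $\int_0^rw(B_s)\,ds<\infty$ by (L). The diagonal entries of $M_{n,m}$ are at least $-w_0$, so the weights are dominated by

$$\exp\Big(\int_0^r\big(p-1+w_0(B_s)\big)ds\Big)\prod_{\beta=1}^{p-1}\ \prod_{s\le r:\ N^\beta_s\ne N^\beta_{s-}}w_\beta(B_s).$$

For $\phi\ge0$, the product of $\phi(s)$ over the jumps of a rate-one Poisson process in $[0,r]$ has mean $\exp\int_0^r(\phi-1)\,ds$. The average of the dominating function over the $N^\beta$ is therefore $e^{\int_0^rw(B_s)ds}$. By (8) and dominated convergence, (7) holds for $A$, with absolute convergence. ∎

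**Comparison with [1].** Parts (b) and (c) in the spinless case contain [1, Theorem 3.15], where $V_-$ is assumed infinitesimally form bounded.

In [1, Theorem 5.15], $w$ has relative operator bound less than one with respect to $-\frac12\Delta$. So does $V$ with respect to $\Psi$ of a nonnegative shift of $A^0$. Such operator bounds imply the corresponding form bounds [14, Theorem X.18], and hence also $V\in L^1_{\rm loc}$. A self-adjoint operator sum agrees with the form sum. Thus (b) gives the representation in [1, Theorem 5.15(2)] whenever its integral converges absolutely; §4 shows that this is not automatic.

The same holds pointwise. Apply (b) to $f$ supported in a set of finite measure on which the joint expectation of $|g(Y_{T_t})W_{T_t}|e^{-\int_0^tV(B_{T_s})ds}$ is bounded. This gives the representation of $(e^{-t(\Psi(A)+V)}g)(y)$ at almost every $y$ where that expectation is finite.
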